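\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\Ga}{{\mathbb{G}_a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of finite generation]{A short proof of the finite generation of three rings of additive group invariants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The counterexamples to Hilbert's fourteenth problem due to Roberts, to Freudenburg, and to Daigle and Freudenburg have analogs in positive characteristic, and Dufresne and Maurischat proved that these are finitely generated. We give a short, self-contained proof of their theorem, including its generalized form. The monic invariant on which the theorem rests, previously obtained by a long recursion in characteristic zero, is read off as one coefficient of a power of a cubic polynomial.
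\end{abstract}

\maketitle

\section{Introduction}

Let an algebraic group act on a polynomial ring over a field. Hilbert's Fourteenth Problem includes the question of whether finitely many invariants generate all the others. For reductive groups they do (cf.~\cite{Nagata,Haboush}), and so the first group to examine is the additive group $\Ga$.

In characteristic zero, linear actions of $\Ga$ have finitely generated invariants (cf.~\cite{Weitzenboeck}), but nonlinear ones need not. The standard counterexamples are those of Roberts \cite{Roberts} in dimension $7$, of Freudenburg \cite{Freudenburg} in dimension $6$, and of Daigle and Freudenburg \cite{DF} in dimension $5$. Following \cite{DM}, we call them (R7), (F6), and (DF5).

In positive characteristic $p$, linear actions are the subject of a recent preprint of Bunnett \cite{Bunnett}, which proves finite generation for all of them. The three nonlinear examples also have finitely generated invariants in this setting. Kurano \cite{Kurano} proved this for (R7), and Dufresne and Maurischat \cite{DM} for all three. Both proofs involve an invariant which is monic in the last variable $v$. Its construction takes up most of \cite{DM}: a sequence of polynomials over $\mathbb{Q}$ is built by an induction depending on the index modulo $6$, two families of binomial determinants are evaluated to control the denominators, and the result is reduced modulo $p$ and transported from (DF5) to the other examples.

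We keep the strategy of \cite{DM} and replace the proofs of its two ingredients. Each example comes with an evident cubic $h(T)$ such that $h(T-v)$ has invariant coefficients. These coefficients have denominators, but the identity $(T-v)^p=T^p-v^p$ shows that, for $p\neq3$, one coefficient of a suitable power of $h(T-v)$ has none. Up to sign, this is the monic invariant. For $p=3$ we write one down directly. The second ingredient is the finite generation of the invariants not involving $v$. It is obtained in \cite{DM} by running an algorithm on each example, and here by factoring binary forms. The three examples are treated together, and no result from the papers cited is needed.

Section~\ref{sec:setup} puts the examples into a common form and states the theorem. Section~\ref{sec:main} proves it, assuming the existence of the monic invariant, which is constructed in Section~\ref{sec:special}. Section~\ref{sec:general} covers the generalized examples of \cite{DM}.

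\section{Setup of the Examples}\label{sec:setup}

We work over an algebraically closed field $\kk$ of characteristic $p>0$.\footnote{The theorem then follows over every field of characteristic $p$, because taking invariants commutes with field extension and finite generation descends.} An action of $\Ga$ on a $\kk$-algebra $B$ is recorded by an algebra homomorphism $\theta\colon B\to B[U]$, also known as a locally finite iterative higher derivation. An element $\sigma\in\kk$ acts by $f\mapsto\theta(f)|_{U=\sigma}$, and the ring of invariants is $B^\theta=\{f\in B\mid\theta(f)=f\}$.

In each example below, $\theta$ fixes the variables for which no formula is given. We call these the \emph{fixed variables}.

\smallskip
\noindent{\bf Daigle and Freudenburg's example} (DF5): $B_5:=\kk[x,s,t,u,v]$,
\begin{align*}
\theta(s)&=s+x^3U,& \theta(t)&=t+2sU+x^3U^2,\\
\theta(v)&=v+x^2U,& \theta(u)&=u+3tU+3sU^2+x^3U^3.
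\end{align*}
{\bf Freudenburg's example} (F6): $B_6:=\kk[x,y,s,t,u,v]$,
\begin{align*}
\theta(s)&=s+x^3U,& \theta(t)&=t+2y^3sU+x^3y^3U^2,\\
\theta(v)&=v+x^2y^2U,& \theta(u)&=u+3y^3tU+3y^6sU^2+x^3y^6U^3.
\end{align*}
{\bf Roberts's example} (R7): $B_7:=\kk[x_1,x_2,x_3,y_1,y_2,y_3,v]$,
\[
\theta(y_i)=y_i+x_i^3U\quad(i=1,2,3),\qquad \theta(v)=v+(x_1x_2x_3)^2U.
\]

Let $B$ be any one of these rings. Write $B=A[v]$, where $A$ is the polynomial ring in the other variables, and let $L$ be the ring of Laurent polynomials in the fixed variables. We use the following notation:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c|c}
 & w_1&w_2&w_3&d&z\\ \hline
\text{(DF5)}& s/x^3& t/x^3& u/x^3& x^2& x\\
\text{(F6)}& s/x^3& t/(x^3y^3)& u/(x^3y^6)& x^2y^2& x\\
\text{(R7)}& y_1/x_1^3& y_2/x_2^3& y_3/x_3^3& (x_1x_2x_3)^2& x_1x_2x_3
\end{array}
\]
Inverting the fixed variables in $A$ gives $A':=L[w_1,w_2,w_3]$, and $\theta$ extends $L$-linearly to $A'[v]$. We have $\theta(v)=v+dU$ and $\theta(w_1)=w_1+U$ in all cases, and
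\begin{equation}\label{eq:action}
\begin{aligned}
&\theta(w_2)=w_2+2w_1U+U^2,\\
&\theta(w_3)=w_3+3w_2U+3w_1U^2+U^3 &&\text{in (DF5) and (F6)},\\[2pt]
&\theta(w_2)=w_2+U,\quad \theta(w_3)=w_3+U &&\text{in (R7)}.
\end{aligned}
\end{equation}

The result to be proved is the following.

\begin{thm}[Dufresne and Maurischat \cite{DM}]\label{thm:main}
For every prime $p$, the $\kk$-algebras $B_5^\theta$, $B_6^\theta$, and $B_7^\theta$ are finitely generated.
\end{thm}

\section{Main Results}\label{sec:main}

Theorem~\ref{thm:special} below provides an element $\Phi\in B^\theta$ which is monic of degree $p$ in $v$. Apart from this, we need only one lemma.

\begin{lem}\label{lem:A}
The $\kk$-algebra $A^\theta$ is finitely generated.
\end{lem}

\begin{proof}
By \eqref{eq:action}, the following elements are invariant:
\begin{align*}
P&:=w_2-w_1^2,& Q&:=w_3-3w_1w_2+2w_1^3 &&\text{in (DF5) and (F6)},\\
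P&:=w_2-w_1,& Q&:=w_3-w_1 &&\text{in (R7)}.
\end{align*}
Since $A'=L[P,Q][w_1]$ is a polynomial ring and $\theta(w_1)=w_1+U$, we have $A^\theta=A\cap L[P,Q]$.

Give $w_1,w_2,w_3$ the weights $1,2,3$ in (DF5) and (F6), and $1,1,1$ in (R7). Grade $A'=L[w_1,w_2,w_3]$ simultaneously by this weight and by the exponents of the fixed variables. The variables of $A$ are homogeneous, and so are $P$ and $Q$. Hence $A\cap L[P,Q]$ is graded, that is, $A^\theta$ is spanned by elements $\mu H$, where $\mu\in L$ is a Laurent monomial and $H\in\kk[P,Q]$ is homogeneous for the weight. In (R7), $H$ is a binary form in $P,Q$. In the other examples, it is a monomial in $P,Q$ times a binary form in $P^3,Q^2$. Binary forms split into linear factors, so $A^\theta$ is spanned by those products
\[
\mu f_1\cdots f_r,\qquad r\geq0,\quad 0\neq f_i\in W:=\kk P+\kk Q+\kk P^3+\kk Q^2,
\]
which lie in $A$.

For $0\neq f\in W$, let $\mu_f\in L$ be the Laurent monomial such that $f^*:=\mu_ff$ lies in $A$ and is divisible by no fixed variable. Then $f^*\in A^\theta$. A product as above equals $\mu'f_1^*\cdots f_r^*$ for some Laurent monomial $\mu'$. The fixed variables are prime in $A$, so none of them divides $f_1^*\cdots f_r^*$, and therefore $\mu'$ has no negative exponent. Thus the fixed variables and the $f^*$ generate $A^\theta$.

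Finally, $\mu_f$ depends only on which Laurent monomials in the variables of $A$ occur in $f$. Only finitely many monomials occur in the elements of $W$, so there are only finitely many $\mu_f$. The $f^*$ therefore span a finite-dimensional vector space.
\end{proof}

The remaining step is the one used in \cite[Section~3]{DM}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The action preserves the degree in $v$, and the leading coefficient of an invariant lies in $A^\theta$. Let $M_j$ be the $A^\theta$-module of invariants of degree less than $j$ in $v$. Taking the coefficient of $v^j$ embeds $M_{j+1}/M_j$ in $A^\theta$, which is Noetherian by Lemma~\ref{lem:A}. As $M_0=0$, it follows that $M_p$ is a finitely generated $A^\theta$-module.

Since $\Phi$ is monic, every $f\in B$ has a unique expansion $f=\sum_i r_i\Phi^i$ with $r_i\in B$ and $\deg_v r_i<p$. If $f$ is invariant, uniqueness forces each $r_i$ to be invariant. So $B^\theta$ is generated by $\Phi$, algebra generators of $A^\theta$, and module generators of $M_p$.
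\end{proof}

\section{The Special Invariant}\label{sec:special}

Let $T$ be a new indeterminate, and define a monic cubic $h\in A'[T]$ by
\[
h(T):=\begin{cases}
T^3+3dw_1T^2+3d^2w_2T+d^3w_3&\text{in (DF5) and (F6)},\\
(T+dw_1)(T+dw_2)(T+dw_3)&\text{in (R7)}.
\end{cases}
\]

\begin{lem}\label{lem:cubic}
\leavevmode
\begin{enumerate}
\item The coefficients of $h(T-v)$, as a polynomial in $T$, are invariant.
\item We have $h(z^2T)\in z^3A[T]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:action}, applying $\theta$ to the coefficients of $h(T)$ gives $h(T+dU)$. Since $\theta(v)=v+dU$, this proves (1). For (2), substitution gives
\[
z^{-3}h(z^2T)=\begin{cases}
x^3T^3+3sT^2+3tT+u&\text{in (DF5)},\\
x^3T^3+3y^2sT^2+3ytT+u&\text{in (F6)},\\
\prod_{i=1}^3(x_i^3T+y_i)&\text{in (R7)}.
\end{cases}\qedhere
\]
\end{proof}

\begin{thm}\label{thm:special}
There is an invariant $\Phi\in B^\theta$ of the form $v^p+b'v-b$ with $b,b'\in A$.
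\end{thm}

\begin{proof}
Suppose first that $p\neq3$. Then one of $2p-2$ and $2p-1$ is a multiple of $3$. Call it $n$, and set
\[
g(T):=h(T)^{n/3}=\sum_{j=0}^n g_jT^j.
\]
By Lemma~\ref{lem:cubic}(2), $g(z^2T)\in z^nA[T]$, that is, $g_j\in z^{n-2j}A$. In particular, $g_j\in A$ for $j\leq p-1$. We can thus write $g=T^pq+r$, where $r\in A[T]$ has degree less than $p$, and $q\in A'[T]$ is monic of degree $e:=n-p\in\{p-2,p-1\}$. In characteristic $p$,
\[
g(T-v)=T^p\,q(T-v)-v^p\,q(T-v)+r(T-v).
\]
Consider the coefficient of $T^e$, which is invariant by Lemma~\ref{lem:cubic}(1). The first summand contributes $0$, because $e<p$. The second contributes $-v^p$. The third contributes an element of $A[v]$ of degree at most $p-1-e\leq1$ in $v$. The negative of this coefficient is the required $\Phi$.

Now let $p=3$. Put $c:=w_3$ in (DF5) and (F6), and
\[
c:=w_1^3+(w_2-w_1)^2(w_3-w_1)
\]
in (R7). By \eqref{eq:action}, $\theta(c)=c+U^3$, so $\Phi:=v^3-d^3c$ is invariant. In (DF5) and (F6), $d^3c=x^3u\in A$. In (R7), the term $w_1^3$ cancels, so $c$ has degree at most $2$ in each $w_i=y_i/x_i^3$, and $d^3=(x_1x_2x_3)^6$ clears its denominators.
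\end{proof}

\begin{rem}
Explicitly, for $p\neq 3$ the proof gives
\[
\Phi=\begin{cases}
v^p-g_{p-1}&\text{if }p\equiv2\pmod 3,\\
v^p-g_{p-1}v-g_{p-2}&\text{if }p\equiv1\pmod 3.
\end{cases}
\]
In (DF5), for instance, $\Phi=v^2-xt$ for $p=2$, and $\Phi=v^5-x(3x^3tu+2s^2u+st^2)$ for $p=5$.
\end{rem}

\section{Generalized Form of the Examples}\label{sec:general}

Dufresne and Maurischat also treat a family of actions on the same three rings, indexed by an integer $m\geq2$. The case $m=2$ is the one above.

\smallskip
\noindent{\bf Example} (DF5-$m$):
\begin{align*}
\theta(s)&=s+x^{m+1}U,& \theta(t)&=t+2sU+x^{m+1}U^2,\\
\theta(v)&=v+x^mU,& \theta(u)&=u+3tU+3sU^2+x^{m+1}U^3.
\end{align*}
{\bf Example} (F6-$m$):
\begin{align*}
\theta(s)&=s+x^{m+1}U,& \theta(t)&=t+2y^{m+1}sU+(xy)^{m+1}U^2,\\
\theta(v)&=v+(xy)^mU,& \theta(u)&=u+3y^{m+1}tU+3y^{2m+2}sU^2+(xy^2)^{m+1}U^3.
\end{align*}
{\bf Example} (R7-$m$):
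\[
\theta(y_i)=y_i+x_i^{m+1}U\quad(i=1,2,3),\qquad\theta(v)=v+(x_1x_2x_3)^mU.
\]

\begin{thm}[Dufresne and Maurischat \cite{DM}]\label{thm:main-m}
For every prime $p$ and every $m\geq2$, the rings of invariants of (DF5-$m$), (F6-$m$), and (R7-$m$) are finitely generated.
\end{thm}

\begin{proof}
Keep $z$ as before, and replace the rest of the table by
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c}
 & w_1&w_2&w_3&d\\ \hline
\text{(DF5-$m$)}& s/x^{m+1}& t/x^{m+1}& u/x^{m+1}& x^m\\
\text{(F6-$m$)}& s/x^{m+1}& t/(xy)^{m+1}& u/(xy^2)^{m+1}& (xy)^m\\
\text{(R7-$m$)}& y_1/x_1^{m+1}& y_2/x_2^{m+1}& y_3/x_3^{m+1}& (x_1x_2x_3)^m
\end{array}
\]
The formulas for $\theta(v)$ and $\theta(w_i)$ are unchanged. The actual exponents were used in just two places. The first is Lemma~\ref{lem:cubic}(2). For (F6-$m$) and (R7-$m$), the polynomial $z^{-3}h(z^2T)$ is now, respectively,
\begin{gather*}
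x^3T^3+3y^msT^2+3x^{m-2}y^{m-1}tT+x^{2m-4}y^{m-2}u,\\
\prod_{i=1}^3\bigl(x_i^3T+(z/x_i)^{m-2}y_i\bigr),
\end{gather*}
and setting $y=1$ in the first gives the one for (DF5-$m$). All three lie in $A[T]$, since $m\geq2$. The second place is the condition $d^3c\in A$ for $p=3$, which holds because $3m\geq2(m+1)$. So Sections~\ref{sec:main} and~\ref{sec:special} apply.
\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item Taking the coefficient of $T^{p-1}$ in a power of a cubic is a device familiar from the formula for the Hasse invariant of an elliptic curve (cf.~\cite[Theorem~V.4.1]{Silverman}). We have not seen it applied to these examples.
\item In Lemma~\ref{lem:A}, the equality $A^\theta=A\cap L[P,Q]$ is the first step of van den Essen's algorithm \cite{vdE}, as in \cite{DM}. The factorization which follows is an elementary instance of a known principle for actions of complexity one (cf.~\cite{Knop,HH}).
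\item That lemma needs no distinction between characteristics, whereas a list of generators does. For $p=2$, the invariant $x^3u+st$ of (DF5) must be added to the generators of $A^\theta$ listed in \cite[Section~3]{DM}, since those reduce modulo $x$ to $0$, $s^2$, $0$, and $s^2t^2$.
\end{enumerate}
\end{rem}

\end{document}
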